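# Loss of Memory at the Kondo Rate in the Time-Dependent Newns-Anderson Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom scattered from a metal is expected to forget its initial charge state. We prove that it does so, at an explicit rate, in the single-orbital wide-band Newns-Anderson model with arbitrary Coulomb repulsion $U$. The Hilbert space is not truncated and no parameter is assumed small. The dependence of any atomic observable on the initial atomic state is bounded by $\exp(-\int\Gamma\,dt)$, up to a subexponential factor. The rate $\Gamma$ is a closed-form function of $U$ and the half-width $\Delta$. It equals $\Delta$ at $U=0$ and tends to a fixed fraction of the Bethe-ansatz Kondo temperature at large $U/\Delta$. The bound holds in operator norm, and hence for every state of the metal, including the zero-temperature Fermi sea. It holds for any work-function and any velocity. The proof rests on the observation that two atoms with complex conjugate couplings, placed in series, are equivalent to a unitary system when $U\Delta$ is real.

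## I. INTRODUCTION

The charge fractions of atoms leaving a metal surface are often independent of the charge with which the atoms arrived. This loss-of-memory allows the fractions to be computed without a reliable description of the closest part of the collision. For independent electrons the explanation is elementary: Brako and Newns [1] showed that the initial occupancy is multiplied by $\exp(-2\int\Delta\,dt)$.

Onufriev and Marston [2], in a paper we refer to as [I], studied the interacting problem at zero temperature by truncating a $1/N$ expansion. Their numerical solution shows approximate loss-of-memory for three initial conditions, but not for an incoming negative ion. They attributed this failure to the truncation. They also argued that the independent-particle criterion for loss-of-memory should carry over to the many-body case.

The dynamics has also been studied in the non-crossing approximation [3], in further $1/N$ calculations [4], and with the numerical renormalization group [5]. This work points to a second, much longer time scale, the inverse Kondo temperature. Exact results are more limited.

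- Independence of the initial state has been proved for sufficiently weak interaction, notably by Cornean, Moldoveanu and Pillet [6], and for sufficiently weak tunneling at positive temperature [7].
- In the wide-band limit one mode, the fermion parity, is known to decay at a rate independent of $U$ [8]. This does not control the slower modes.
- Time-dependent Bethe-ansatz solutions of the Kondo model exist for special forms of the time dependence [9].

We know of no previous rigorous bound on the zero-temperature memory time at large $U/\Delta$. The lack of an equilibration bound in the Kondo regime was recently noted in Ref. [10].

Here we obtain such a bound. Define $\Gamma(U,\Delta)>0$ by

$$
\Gamma^2=\frac{|U|\Delta}{\pi}\,X,\qquad X+\ln X=\frac{\pi\Delta}{|U|}-\frac{\pi |U|}{4\Delta}-1 . \tag{1}
$$

As $U\to0$ one finds $\Gamma\to\Delta$, which we take as the definition at $U=0$. For $U\gg\Delta$,

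$$
\Gamma\simeq\sqrt{\frac{U\Delta}{\pi e}}\;e^{-\pi U/8\Delta}. \tag{2}
$$

We show that all memory, of charge and of spin, is lost once $\int\Gamma\,dt$ is large. The negative ion is no exception. Our model keeps the spin, the Coulomb repulsion and the image shifts of [I], but it has a single orbital, a wide band and no Auger terms.

Section II defines the model and states the results precisely. Section III shows that the dynamics stays bounded for a family of complex couplings. Section IV derives Eq. (1) from this fact and compares it with the Kondo temperature. Section V treats general trajectories, and Sec. VI concludes.

## II. THE WIDE-BAND NEWNS-ANDERSON MODEL

The Hamiltonian is

$$
H(t)=\sum_\sigma\epsilon_\sigma(t)n_\sigma+U(t)n_\uparrow n_\downarrow+\sum_{k\sigma}\epsilon_kc^\dagger_{k\sigma}c_{k\sigma}+V(t)\sum_{k\sigma}(d^\dagger_\sigma c_{k\sigma}+{\rm H.c.}), \tag{3}
$$

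where $n_\sigma=d_\sigma^\dagger d_\sigma$. The band is flat, with density of states $\rho$ and half-width $D$, and $\Delta=\pi\rho V^2$. We take $\epsilon_\sigma$, $U$ and $\Delta>0$ to be piecewise continuously differentiable in time.

Eliminating the metal operators from the Heisenberg equations and letting $D\to\infty$ gives

$$
\dot d_\sigma=-(\Delta+i\epsilon_\sigma+iUn_{-\sigma})\,d_\sigma+\sqrt{2\Delta}\,\xi_\sigma(t),\qquad
\{\xi_\sigma(t),\xi^\dagger_{\sigma'}(t')\}=\delta_{\sigma\sigma'}\delta(t-t'). \tag{4}
$$

The field $\xi_\sigma(t)$ is a Fourier transform of the initial metal operators and describes the electrons that reach the atom at time $t$.

Integrated over time, Eq. (4) contains only bounded operators, and the limit $D\to\infty$ holds in norm. Indeed, the integrated field converges by Plancherel's theorem. The integrated damping kernel is a Dirichlet integral and converges boundedly. Gronwall's inequality then gives convergence of $d_\sigma(t)$.

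We absorb the phase $\exp[i\int(\epsilon_\sigma+U/2)dt]$ into both $d_\sigma$ and $\xi_\sigma$. This changes the state of the incoming field but not its algebra, so the level positions drop out of all norm estimates. Next we use the Majorana form of the Anderson model [11]:

$$
\gamma_1=d_\uparrow+d_\uparrow^\dagger,\quad \gamma_2=-i(d_\uparrow-d_\uparrow^\dagger),\quad
\gamma_3=d_\downarrow+d_\downarrow^\dagger,\quad \gamma_4=i(d_\downarrow-d_\downarrow^\dagger).
$$

Let $B_a(t)$ be the same combinations of $\int_0^t\xi_\sigma\,dt'$. Then $\{\gamma_a,\gamma_b\}=2\delta_{ab}$ and $\{B_a(t),B_b(t')\}=2\delta_{ab}\min(t,t')$. The atomic parity is $P=\gamma_1\gamma_2\gamma_3\gamma_4=(2n_\uparrow-1)(2n_\downarrow-1)$, and Eq. (4) becomes

$$
d\gamma_a(t)=\Big[-\Delta+\frac i2UP(t)\Big]\gamma_a(t)\,dt+\sqrt{2\Delta}\,dB_a . \tag{5}
$$

Reversing the signs of $\gamma_4$ and $B_4$ reverses the sign of $U$.

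### The measure of memory

Any operator can be written uniquely as $\sum_I\gamma_I m_I$. Here $\gamma_I$ runs over the 16 ordered products of the *initial* Majorana operators, and the $m_I$ are functions of the incoming field. Let $\mathbb E$ retain only the term with $I=\emptyset$. This is the normalized partial trace over the atom, and it does not increase the norm.

For an atomic operator $A$, let $A(t)$ be the corresponding Heisenberg operator. We define the memory by

$$
\mu(0,t)=\sup_{\|A\|\le1}\|A(t)-\mathbb EA(t)\|\le 2 . \tag{6}
$$

Consider two initial states that agree on the incoming field. They may differ arbitrarily on the atom and in its correlations with the metal. They assign the same value to $\mathbb EA(t)$. Taking $A=2\Pi-1$, where $\Pi$ projects on a charge state, we see that *their final charge fractions differ by at most $\mu$*.

This comparison covers the positive ion, the neutral atom and the negative ion incident on a given Fermi sea. It also covers the fourth initial condition of [I], the coupled ground state. In that state the $\xi_\sigma(t)$ with $t>0$ are incoming scattering fields, whose energy-lowering components annihilate the state, so they again form the Fermi sea.

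Let $S=\int_0^t\Gamma(U,\Delta)\,dt'$. We prove two results.

**Result A.** *If $U/\Delta$ is constant in time, then*

$$
\mu(0,t)\le2(1+S)^6e^{-S}. \tag{7}
$$

**Result B.** *Suppose $[0,t]$ divides into $m$ intervals, on each of which $U$ and $\Delta$ are continuously differentiable and $U/\Delta$ is monotonic and does not change sign. Then*

$$
\mu(0,t)\le\exp\big[-S+Cm(1+S)^{2/5}\big], \tag{8}
$$

*where $C$ is an absolute constant.*

In particular, $C$ depends neither on the velocity nor on the range of $U/\Delta$.

### Two elementary estimates

The first estimate is useful only for weak interaction. Put $x(t)=\max_a\|(1-\mathbb E)\gamma_a(t)\|$. Replacing the factors of $\gamma_I(t)$ one at a time by $\mathbb E\gamma_a(t)$ shows that $\gamma_I(t)$ lies within $|I|x$ of a function of the field. Hence $\|(1-\mathbb E)\gamma_I(t)\|\le2|I|x$.

Now apply $1-\mathbb E$ to Eq. (5). The field term drops out, and $P\gamma_a$ is a product of three Majorana operators. Gronwall's inequality gives $x\le\exp[-\int(\Delta-3|U|)dt']$. The coefficients of $A$ in the basis $\gamma_I$ are at most $\|A\|$ in modulus, and $\sum_I2|I|=64$. Thus

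$$
\mu(0,t)\le64\exp\Big[-\int_0^t(\Delta-3|U|)\,dt'\Big]. \tag{9}
$$

The second estimate joins consecutive intervals. Expand $A(t)=\sum_I\gamma_I(t_1)m_I$, where the $m_I$ involve only the field between $t_1$ and $t$. For $I\ne\emptyset$, multiplying by $\gamma_I(t_1)^\dagger$ and taking the partial trace shows that $\|m_I\|\le\mu(t_1,t)\|A\|$. Applying $1-\mathbb E$ to the expansion then gives

$$
\mu(0,t)\le15\,\mu(0,t_1)\,\mu(t_1,t). \tag{10}
$$

## III. COMPLEX COUPLINGS

### The propagator

The norm of a function of fermion fields is the same in every representation of the anticommutation relations. We may therefore calculate in the most convenient one. We choose the representation defined by the normalized trace $\tau$, with norms $\|F\|_p=\tau(|F|^p)^{1/p}$. This choice places no restriction on the physical state of the metal.

In this representation the $B_a$ obey the Itô-Clifford calculus [12]. Forward increments anticommute with earlier odd operators, $\|\int F\,dB_a\|_2^2=\int\|F\|_2^2\,dt$, and

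$$
dB_a\,dB_b=\delta_{ab}\,dt .
$$

The last rule holds because the square of an increment equals the time step, while mixed products from different steps are orthogonal and their sum vanishes in the limit.

Let $\Delta(t)$ and $U(t)$ now be complex, with ${\rm Re}\,\Delta>0$. Put $g=\sqrt{\Delta/2}$ and $dM=g\sum_a\gamma_a\,dB_a$, so that $dM^2=-2\Delta\,dt$. Define $T$ and $\tilde T$, both equal to 1 initially, by

$$
dT=\Big[dM-\Big(\Delta+\frac i4UP\Big)dt\Big]T,\qquad
d\tilde T=\tilde T\Big[-dM-\Big(\Delta-\frac i4UP\Big)dt\Big]. \tag{11}
$$

These operators need not be bounded, but they can be multiplied freely. To see this, solve Eq. (11) by iteration. The $n$th term has degree at most $n$ in the field, and its $L^2$ norm is at most $K^n/\sqrt{n!}$, with $K$ depending on the couplings and on $t$. Fermionic hypercontractivity [13] states that $\|F\|_p\le(p-1)^{n/2}\|F\|_2$ for a polynomial of degree $n$ and $p\geq2$. The series therefore converges in every $L^p$ with $p<\infty$, and its sum is analytic in the couplings.

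The Itô rule gives $d(\tilde TT)=0$. Since the trace is finite, $\tilde T=T^{-1}$. We set

$$
A(t)=T^{-1}AT. \tag{12}
$$

The identities $[\gamma_a,dM]=2g\,dB_a$ and $dM\,\gamma_a\,dM=-\Delta\gamma_a\,dt$ show that $T^{-1}\gamma_aT$ obeys Eq. (5). For real couplings $\tilde T=T^\dagger$, so Eq. (12) gives the unique bounded solution of Eq. (5). For complex couplings it gives the analytic continuation of that solution.

### Two conjugate atoms in series

Suppose that the couplings are continuously differentiable and that at all times

$$
U\Delta\ \text{is real},\qquad |{\rm Im}\,U|<2\,{\rm Re}\,\Delta . \tag{13}
$$

Write $\psi=\arg\Delta$, and define real functions $b$ and $\vartheta$ by

$$
\tanh b=\frac{{\rm Im}\,U}{2\,{\rm Re}\,\Delta},\qquad \tanh\vartheta=-\tan\frac\psi2 . \tag{14}
$$

We shall show that

$$
\|A(t)\|\le\|A\|\exp\Big[2\max|b|+8\max|\vartheta|+\int_0^t\big(|\dot b|+4e^{|b|}|\dot\vartheta|\big)dt'\Big]. \tag{15}
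$$

For constant couplings this bound does not grow with time, even though the interaction is not Hermitian.

Introduce a second atom with Majorana operators $\gamma'_a$, which anticommute with the $\gamma_a$, and with parity $P'$. Give it the conjugate couplings $\bar\Delta$ and $\bar U$, drive it with the same field, and call its propagator $T'$. The product $Z=T'T$ describes a cascade [14], in which the electrons pass the first atom and then the second. As $T'$ commutes with $A$, we have $A(t)=Z^{-1}AZ$. It is therefore enough to bound $Z$ and $Z^{-1}$.

Put $y_a=\gamma_a\gamma'_a$ and $Y=\sum_ay_a$. The $y_a$ are anti-Hermitian, commute with each other, square to $-1$, and anticommute with $P$ and $P'$. The Itô cross term is $dM'\,dM=\frac12|\Delta|Y\,dt$, so

$$
dZ=\Big[\sum_a(g\gamma_a+\bar g\gamma'_a)\,dB_a+\Big(-2\,{\rm Re}\,\Delta+\frac{|\Delta|}2Y-\frac i4(UP+\bar UP')\Big)dt\Big]Z. \tag{16}
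$$

Two similarity transformations bring this equation to unitary form.

The first is a complex rotation. With $\theta=\pi/4+i\vartheta$, Eq. (14) gives

$$
c\equiv\cos\theta=\frac g{\sqrt{{\rm Re}\,\Delta}},\qquad s\equiv\sin\theta=\bar c,\qquad cs=\frac{|\Delta|}{2\,{\rm Re}\,\Delta}.
$$

Conjugation by $O=e^{\theta Y/2}$ sends $c\gamma_a+s\gamma'_a$ to $\gamma_a$. The field term in Eq. (16) thus becomes $\sqrt{{\rm Re}\,\Delta}\sum_a\gamma_a\,dB_a$, which is anti-Hermitian.

The same conjugation multiplies $P$ and $P'$ on the left by $e^{\theta Y}$. Let $E=\sum_{a<b}y_ay_b$. Since $y_1y_2y_3y_4=PP'$, we have $EP'=EP$ and

$$
e^{\theta Y}=\prod_a(c+sy_a)=c^4+c^3sY+c^2s^2E-cs^3YPP'+s^4PP' .
$$

It follows that

$$
O(UP+\bar UP')O^{-1}=4H_0+cs\,(Uc^2-\bar Us^2)\,YP+cs\,(\bar Uc^2-Us^2)\,YP', \tag{17}
$$

where

$$
4H_0=(Uc^4+\bar Us^4)P+(Us^4+\bar Uc^4)P'+(U+\bar U)c^2s^2EP .
$$

Because $s=\bar c$, the operator $H_0$ is Hermitian. It also commutes with $P'$.

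The coefficient of $YP$ in Eq. (17) is proportional to $U\Delta-\bar U\bar\Delta$, and vanishes by Eq. (13). Using this and $c^2+s^2=1$, the coefficient of $YP'$ becomes $cs(\bar U-U)$. The coefficient of $dt$ in Eq. (16) is therefore transformed into

$$
-2\,{\rm Re}\,\Delta-iH_0+\frac{|\Delta|}2Y(1-P'\tanh b)
=-2\,{\rm Re}\,\Delta-iH_0+\frac{|\Delta|}{2\cosh b}\,Ye^{-bP'} .
$$

The second transformation is conjugation by $Q=e^{-bP'/2}$. It leaves the field term and $H_0$ unchanged, and it sends $Ye^{-bP'}$ to the anti-Hermitian operator $Y$.

Put $R=QO$ and $\hat Z=R(t)ZR(0)^{-1}$. We have shown that

$$
d\hat Z=\Big[\sqrt{{\rm Re}\,\Delta}\sum_a\gamma_a\,dB_a-(2\,{\rm Re}\,\Delta+iH_1)\,dt+\dot RR^{-1}dt\Big]\hat Z, \tag{18}
$$

with $H_1$ Hermitian. Without the last term, the Itô rule gives $d(\hat Z^\dagger\hat Z)=0$, so the evolution is unitary. The last term is a bounded perturbation,

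$$
\dot RR^{-1}=-\frac{\dot b}2P'+\frac{i\dot\vartheta}2Ye^{bP'}.
$$

Since $\|Y\|=4$, passing to the interaction picture gives

$$
\|\hat Z^{\pm1}\|\le\exp\int_0^t\Big(\frac{|\dot b|}2+2e^{|b|}|\dot\vartheta|\Big)dt' .
$$

Together with $\|R^{\pm1}\|\le e^{|b|/2+2|\vartheta|}$, this proves Eq. (15).

The cancellation in Eq. (17) reflects integrability. The product $U\Delta$ sets the scale of the rapidities in the Bethe-ansatz solution [15], and the combination of a rotation with a parity factor resembles Shastry's construction for the Hubbard chain [16]. We have not used either result.

## IV. RATE OF MEMORY LOSS

We now carry the weak-interaction estimate (9) to all $U$. The plan is to parametrize the couplings allowed by Eq. (13) by a half-plane and apply the maximum principle.

For ${\rm Re}\,\zeta>0$ define

$$
q(\zeta)=\zeta^2+\frac1\pi\big(1+\ln\pi+2\ln\zeta\big). \tag{19}
$$

This function never takes values on the half-lines ${\rm Im}\,q=\pm1$, ${\rm Re}\,q\le0$. To check this, let $\varphi=\arg\zeta$, so that ${\rm Im}\,q=|\zeta|^2\sin2\varphi+2\varphi/\pi$. If ${\rm Im}\,q=1$, then $\pi|\zeta|^2=v/\sin v$ with $v=\pi-2\varphi\in(0,\pi)$. Hence

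$$
\pi\,{\rm Re}\,q=1-v\cot v+\ln(v/\sin v)>0 .
$$

The other half-line is excluded by complex conjugation.

Consequently the functions

$$
\alpha=\sqrt{q+i},\qquad \beta=\sqrt{q-i},\qquad F=\tfrac12(\alpha+\beta), \tag{20}
$$

defined with principal roots, are analytic in $\zeta$ and have positive real parts. From $\alpha^2-\beta^2=2i$ we obtain

$$
\alpha=F+\frac i{2F},\qquad\beta=F-\frac i{2F},\qquad q=F^2-\frac1{4F^2}. \tag{21}
$$

Take $U>0$ and put $w=U\Delta$. On the positive axis $q$ increases from $-\infty$ to $\infty$. There is thus a unique $\zeta_0(t)>0$ with $q(\zeta_0)=\Delta/U-U/4\Delta$. Comparison with Eqs. (21) and (1) shows that

$$
\Delta=\sqrt w\,F(\zeta_0),\qquad \Gamma=\sqrt w\,\zeta_0 .
$$

We deform the entire history with one complex number $\lambda$ in the right half-plane:

$$
\Delta_\lambda=\sqrt w\,F(\lambda\zeta_0),\qquad U_\lambda=\sqrt w/F(\lambda\zeta_0). \tag{22}
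$$

The physical problem is $\lambda=1$. The product $U_\lambda\Delta_\lambda=w$ is real, and $\Delta_\lambda\pm iU_\lambda/2$ equal $\sqrt w\,\alpha$ and $\sqrt w\,\beta$. Both have positive real part, so Eq. (13) holds for every $\lambda$, with

$$
e^{2b}={\rm Re}\,\beta/{\rm Re}\,\alpha .
$$

Let $\varphi=\arg\lambda$ and $k=(1+|\sin\varphi|)/\cos\varphi$. The function $F$ maps the half-plane into itself and is real on the real axis. The Schwarz-Pick lemma, applied at $\zeta$ and $\bar\zeta$, gives $|\psi|\le|\varphi|$. Also, ${\rm Re}\,\beta(\zeta)={\rm Re}\,\alpha(\bar\zeta)$, so Harnack's inequality for the positive harmonic function ${\rm Re}\,\alpha$ gives $e^{2|b|}\le k^2$. Since $e^{2|\vartheta|}=(1+|\sin\psi|)/\cos\psi$, we have

$$
e^{|b|}\le k,\qquad e^{2|\vartheta|}\le k,\qquad k\le2/\cos\varphi . \tag{23}
$$

Fix $A$ with $\|A\|\le1$ and a bounded operator $J$ with $\|J\|_1\le1$, and set

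$$
f(\lambda)=\tau\big[J\,(1-\mathbb E)A_\lambda(t)\big].
$$

This function is analytic in the half-plane, and $\mu$ is the supremum of $|f(1)|$ over $A$ and $J$.

For positive $\lambda$ the couplings (22) are real. As $\lambda\to+\infty$, we have $\Delta_\lambda/\lambda\to\Gamma$ and $U_\lambda\to0$, uniformly on $[0,t]$. Equation (9) then gives

$$
\limsup_{\lambda\to+\infty}\lambda^{-1}\ln|f(\lambda)|\le-S. \tag{24}
$$

We need one consequence of the Phragmén-Lindelöf principle. If $G$ is analytic and bounded for ${\rm Re}\,\lambda\ge\varepsilon$, with $0<\varepsilon\le1$, and satisfies Eq. (24), then

$$
|G(1)|\le e^{-(1-\varepsilon)S}\sup|G| . \tag{25}
$$

Indeed, for $S'<S$ the function $Ge^{S'(\lambda-\varepsilon)}$ is of exponential type, and is bounded on the real axis and on the boundary line. It is therefore bounded in each quadrant. Being bounded in the half-plane, it is at most its supremum on the boundary. Letting $S'\to S$ gives Eq. (25).

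Now suppose $U/\Delta$ is constant. Then $\zeta_0$, $b$ and $\vartheta$ are constant, and Eqs. (15) and (23) give

$$
|f(\lambda)|\le2k^6\le128\,(|\lambda|/{\rm Re}\,\lambda)^6 .
$$

For $S\ge6$, apply Eq. (25) to $G=f/\lambda^6$ with $\varepsilon=6/S$. The result is

$$
\mu\le128\,(e/6)^6S^6e^{-S}<2S^6e^{-S}.
$$

For $S\le6$, Eq. (7) follows from $\mu\le2$. Negative $U$ is covered by the symmetry noted below Eq. (5), and $U=0$ by continuity. This proves Result A.

### How close the rate is to optimal

At $U=0$, Eq. (5) gives $(1-\mathbb E)\gamma_a(t)=e^{-S}\gamma_a$. The rate is then exact. The factor $e^{-2S}$ of Ref. [1] is the square of this amplitude.

For large $U$ and static couplings, consider the memory time $t_{\rm mem}=\int_0^\infty\mu(0,t)\,dt$. Using $\mu\le2$ for $S\le18$ and Eq. (7) beyond, we find

$$
t_{\rm mem}\le40/\Gamma .
$$

A lower bound comes from the response of the atomic spin $s_z$. Since $\|[s_z,s_z(t)]\|\le\mu/2$, Duhamel's formula shows that a local magnetic field $h$ changes $s_z(t)$ by at most $|h|t_{\rm mem}/2$. The ground states with and without the field have the same incoming electrons. The static susceptibility therefore obeys $\chi\le t_{\rm mem}/2$.

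For the symmetric model at zero temperature and $U\gg\Delta$, the Bethe ansatz gives [15,17]

$$
\chi\simeq\frac1{4T_K},\qquad T_K=\sqrt{U\Delta/2}\;\exp\Big(-\frac{\pi U}{8\Delta}+\frac{\pi\Delta}{2U}\Big).
$$

By Eq. (2), $\Gamma/T_K\to\sqrt{2/\pi e}\approx0.48$. Taking the Bethe-ansatz value as given, we obtain

$$
0.24/\Gamma\lesssim t_{\rm mem}\le40/\Gamma . \tag{26}
$$

Thus Eq. (2) gives both the exponent and the prefactor $\sqrt{U\Delta}$ of the inverse memory time correctly. Only the lower bound in Eq. (26) relies on the Bethe ansatz.

## V. THE MOVING ATOM

Along a real trajectory $U/\Delta$ changes by orders of magnitude, and the integral in Eq. (15) must be controlled. That integral depends only on the path of the couplings and not on how fast it is traversed. For this reason no adiabatic assumption is needed.

Consider one interval on which $U>0$ and $U/\Delta$ is monotonic. The point $\zeta=\lambda\zeta_0(t)$ then moves monotonically along the ray $\arg\zeta=\varphi$. For $\varphi=0$ we have $b=\vartheta=0$, so we take $\varphi\ne0$. Below, $C_1,C_2,\dots$ are positive absolute constants.

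### Total variation along a ray

Write $q=q_1+iq_2$. By Eq. (21), $q=\sinh\ln(2F^2)$. A level set of $\psi=\arg F$ therefore lies on the curve

$$
q_2^2\cos^22\psi-q_1^2\sin^22\psi=\sin^22\psi\,\cos^22\psi .
$$

Next, $2({\rm Re}\,\alpha)^2=|q+i|+q_1$ and $2({\rm Re}\,\beta)^2=|q-i|+q_1$. A level set of $b$ therefore satisfies

$$
|q-i|-e^{4b}|q+i|+(1-e^{4b})q_1=0 .
$$

Multiplying together the four expressions obtained by changing the signs of the two moduli gives a polynomial in $q_1,q_2$ of degree at most four. It is not identically zero, because $|q-i|$, $|q+i|$ and $q_1$ are linearly independent on every open set.

On the ray, put $L=\ln|\zeta|$. Since $\sin2\varphi\ne0$, Eq. (19) makes $(q_1,q_2)$ an invertible affine function of $(L,e^{2L})$. A nonzero polynomial of degree at most four thus becomes a nontrivial combination of the 15 functions $L^je^{2lL}$ with $j+l\le4$. By repeated use of Rolle's theorem, such a combination has at most 14 real zeros.

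Hence $b$ and $\vartheta$ take each value at most 14 times along the ray. Their total variations are at most 14 times the lengths of their ranges, and Eq. (23) gives

$$
\int|\dot b|\,dt\le28\ln k,\qquad\int|\dot\vartheta|\,dt\le14\ln k . \tag{27}
$$

### A sharper bound on $b$

The factor $e^{|b|}$ in Eq. (15) requires a better estimate than Eq. (23). By Eq. (21), the difference $|{\rm Re}\,\alpha-{\rm Re}\,\beta|$ is bounded both by $1/|F|$ and by $2|F|$. These two numbers have product 2. The square of the larger is at least $\max(2,2|q|)\ge1+|q|$. Therefore

$$
|{\rm Re}\,\alpha-{\rm Re}\,\beta|\le2(1+|q|)^{-1/2}. \tag{28}
$$

On the boundary half-line $\zeta=-iy$, $y>0$, we have ${\rm Im}\,\beta^2=-2$. There

$$
{\rm Re}\,\beta=1/|{\rm Im}\,\beta|\ge(1+|q|)^{-1/2}.
$$

By Eq. (19), $1+|q|$ lies between constant multiples of $1+|\zeta|^2+\big|\ln|\zeta|\big|$, uniformly in the angle. So on the boundary segment $|\zeta|\le y\le2|\zeta|$, the function ${\rm Re}\,\beta$ is at least a constant times $(1+|q(\zeta)|)^{-1/2}$.

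Seen from $\zeta$, this segment has harmonic measure at least $\cos\varphi/9\pi$. As ${\rm Re}\,\beta$ is positive and harmonic,

$$
{\rm Re}\,\beta(\zeta)\ge C_1\cos\varphi\,(1+|q(\zeta)|)^{-1/2}.
$$

The same bound holds for ${\rm Re}\,\alpha$ by reflection. Combining these with Eq. (28), we obtain

$$
e^{2|b|}\le C_2/\cos\varphi . \tag{29}
$$

### Completion of the proof

Inserting Eqs. (23), (27) and (29) into Eq. (15) gives

$$
\ln|f(\lambda)|\le C_3(\cos\varphi)^{-1/2}\ln(2/\cos\varphi)\le C_4\,(|\lambda|/{\rm Re}\,\lambda)^{2/3}.
$$

In the right half-plane ${\rm Re}\,\lambda^{2/3}\ge\frac12|\lambda|^{2/3}$. The function

$$
G(\lambda)=f(\lambda)\exp\big[-2C_4(\lambda/\varepsilon)^{2/3}\big]
$$

is therefore bounded by 1 for ${\rm Re}\,\lambda\ge\varepsilon$, and it still satisfies Eq. (24). Choosing $\varepsilon=(1+S)^{-3/5}$ in Eq. (25), we find

$$
\ln\mu\le-S+(1+2C_4)(1+S)^{2/5}.
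$$

If $U\ge0$ vanishes somewhere on the interval, replace it by $U+\eta\Delta$ and let $\eta\downarrow0$. This preserves monotonicity, and both $\mu$ and $S$ are continuous in $\eta$. Intervals with $U\le0$ follow by symmetry. Joining the $m$ intervals with Eq. (10) proves Result B.

### The criterion for loss-of-memory

Take $\Delta(z)=\Delta_0e^{-\kappa z}$ and constant $U>0$, and let the atom leave $z=0$ with velocity $u$. Then $m=1$, and

$$
S=\frac1{\kappa u}\int_0^{\Delta_0}\Gamma(U,\Delta)\,\frac{d\Delta}\Delta\simeq
\begin{cases}\dfrac{\Delta_0}{\kappa u},&U\ll\Delta_0,\\[3mm]
\dfrac{8\Delta_0}{\pi U}\,\dfrac{\Gamma(U,\Delta_0)}{\kappa u},&U\gg\Delta_0 .\end{cases} \tag{30}
$$

When the width near the surface is at least comparable to $U$, the condition $\Delta_0\gg\kappa u$ proposed in [I] is thus rigorously sufficient. When $U\gg\Delta_0$, our sufficient condition involves the Kondo scale instead.

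The initial time may be placed anywhere on the trajectory. Whatever happens closer to the surface is then forgotten to the accuracy of Eq. (8), provided it does not disturb the electrons that have yet to arrive.

## VI. CONCLUSIONS

We have proved loss-of-memory in the interacting wide-band Newns-Anderson model, with the explicit rate of Eq. (1). The result covers every initial atomic state and every state of the metal. It requires no expansion in $1/N$, $U$, $\Delta$ or the velocity. The rate is exact at $U=0$, and comparison with the Bethe ansatz shows that it gives the memory time to within a constant factor at large $U$. The negative ion forgets its origin like any other state, which supports the view of [I] that its anomalous behavior there came from the truncation.

The bounds have limitations. The prefactors are crude: Eq. (7) falls below one only for $S\gtrsim19$, and we have not evaluated the constant in Eq. (8). We do not claim that the ratio $\Gamma/T_K\approx0.48$ is optimal. Since $\mu$ describes the worst case, the charge alone may be forgotten much sooner. Finally, the cancellation in Eq. (17) is specific to one spin-degenerate orbital and a wide band. Excited orbitals, charge-dependent widths, band edges and Auger processes, all present in [I], lie outside the proof.
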